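# Traces of weighted Sobolev spaces with doubling weight and linear extension operators. The case $p=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trace space of $W^1_1(\Omega,\gamma)$ on a closed set $S$ is described in two settings. In the first, $S$ is any closed part of the boundary of a uniform domain, and $\gamma$ is a doubling weight satisfying the $A_1$-condition only on interior cubes. In the second, $S$ is any closed part of an Ahlfors–David $n$-regular set in $\mathbb R^{n+1}$, and $\gamma\in A_1^{\rm loc}$. A geometric criterion for the existence of a bounded linear extension operator is obtained. The trace space is isomorphic to $\ell_1$ (or is finite-dimensional) when such an operator exists, and to $L_1(0,1)$ when it does not. In particular, Wojciechowski's problem on linear extension for $A_1^{\rm loc}$-weights is solved.

## 1. Introduction

The study of boundary values of functions with integrable gradient goes back to Gagliardo [4], who identified the trace space of $W^1_1(\mathbb R^{n+1}_+)$ with $L_1(\mathbb R^n)$. Peetre [13] proved that this trace operator has no bounded linear right inverse. A weight can change both facts. Ginzburg [5] constructed a linear extension operator for certain weights that depend only on the normal coordinate and blow up at the boundary.

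General weights $\gamma\in A_1^{\rm loc}(\mathbb R^{n+1})$ were first treated by Tyulenev [16], who described the traces on a hyperplane by a norm containing an infimum over systems of tilings. His recent paper [17] removes this infimum and replaces the hyperplane by an Ahlfors–David $n$-regular set $S$. It also records a problem posed by M. Wojciechowski in 2016: find necessary and sufficient conditions on $\gamma\in A_1^{\rm loc}$ for a linear extension operator from the hyperplane to exist. A partial answer is given there. Such an operator exists if
$$
\gamma^*(x):=\lim_{\rho\to0}\ \operatorname*{ess\,inf}_{|y-x|\le\rho}\gamma(y)\tag{1.1}
$$
is infinite at every point of $S$.

In metric spaces, traces for $p=1$ were studied by Malý, Shanmugalingam and Snipes [10] and by Malý [9], under codimension conditions on the boundary which general weights do not satisfy. Kazaniecki and Wojciechowski [7] showed that the trace space for the von Koch snowflake is isomorphic to $\ell_1$. Banach-space proofs of Peetre's theorem are given in [7], [15], and Chikalov [2] proved an analogue for Besov spaces.

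We go beyond [16], [17] in three respects.

First, we describe the trace space on every closed subset of an $n$-regular set, and on every closed subset of the boundary of a uniform domain (Corollary 4.1). In the latter case the weight need not satisfy any Muckenhoupt condition at the boundary. This is new already for the half-space.

Second, in all these cases we decide when a bounded linear extension operator exists, and we determine the isomorphic type of the trace space (Theorem 5.1).

Third, in the setting of [17] the criterion becomes the following: *a bounded linear extension operator exists if and only if $\gamma^*=+\infty$ $\mathcal H^n$-almost everywhere on $S$* (Theorem 5.2). This solves Wojciechowski's problem. The trace problem for completely arbitrary closed sets, also stated in [17], is not solved here.

The constructions of [16], [17] use the surface measure and the fact that the averages of an $A_1$-weight almost increase as a cube shrinks. Neither is available to us. In §3 we build substitutes for both from the max-flow min-cut recursion on a tree (see [8]). The idea of stopping each time the weight has grown by a fixed factor is taken from [16], [17]; it is a version of the principal cubes of [12].

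## 2. Basic notations and definitions

We fix $n\in\mathbb N$ and use the maximum norm in $\mathbb R^{n+1}$. Functions are real-valued. Cubes are closed, with sides parallel to the axes. The side length of $Q$ is $r(Q)$, and $f_Q$ is the Lebesgue mean of $f$ over $Q$. We put $U_\delta(E):=\{x:\operatorname{dist}(x,E)<\delta\}$. For a weight $\gamma$ on a domain $\Omega$ we write $\gamma(E):=\int_{E\cap\Omega}\gamma\,dx$.

The class $A_1^{\rm loc}(\mathbb R^{n+1})$ consists of the weights satisfying
$$
\gamma(Q)\le C_\gamma\,|Q|\operatorname*{ess\,inf}_Q\gamma\tag{2.1}
$$
for all cubes with $r(Q)\le1$.

**Definition 2.1.** A triple $(\Omega,\Sigma,\gamma)$ is *admissible* in either of the following cases.

**(A)** $\Omega=\mathbb R^{n+1}$, $\gamma\in A_1^{\rm loc}(\mathbb R^{n+1})$, and $\Sigma$ is a closed $n$-regular set. That is, $\mathcal H^n(Q\cap\Sigma)\approx r(Q)^n$ for cubes centred on $\Sigma$ with $r(Q)\le1$.

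**(U)** $\Omega\ne\mathbb R^{n+1}$ is a uniform domain and $\Sigma=\partial\Omega$. Inequality (2.1) holds for cubes with $r(Q)\le1$ and $2Q\subset\Omega$. For every $L$ and all cubes centred in $\overline\Omega$ with $r(Q)\le L$,
$$
0<\gamma(2Q)\le C(L)\gamma(Q)<\infty.\tag{2.2}
$$

In case (A), both (2.1) and (2.2) hold for $r(Q)\le L$, with constants depending on $L$ [16, Remark 2.1]. Case (U) includes the half-space $\{(x,t):t>0\}$ with any $A_1^{\rm loc}$-weight. It also includes $\gamma=\min\{t,1\}^{\alpha(x)}$, where $\alpha$ is a bounded Lipschitz function with $\inf\alpha>-1$. This weight is not of class $A_1^{\rm loc}$ as soon as $\alpha$ takes a positive value.

From now on we fix an admissible triple and an **arbitrary nonempty closed set** $S\subset\Sigma$. The positive constants $C,c$ depend only on the triple, unless other parameters are indicated.

Let $W:=W^1_1(\Omega,\gamma)$ be the Banach space of functions $f\in W^{1,\rm loc}_1(\Omega)$ with
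$$\|f\|_W:=\int_\Omega\gamma\,(|f|+|\nabla f|)\,dx<\infty.$$
Let $\mathrm{Lip}_0$ be the space of compactly supported Lipschitz functions on $\mathbb R^{n+1}$.

For a cube $Q$ meeting $\Sigma$ with $r(Q)\le1$, put
$$h(Q):=\gamma(3Q)/r(Q).$$
By (2.2), $h(P)\approx h(Q)$ if $r(P)\approx r(Q)$ and $3P\cap3Q\neq\emptyset$. We fix Lipschitz functions $\psi_Q$ with $\chi_{2Q}\le\psi_Q\le\chi_{3Q}$ and $|\nabla\psi_Q|\le C/r(Q)$. Then $\|\psi_Q\|_W\le Ch(Q)$.

**Remark 2.1.** For every such $Q$ there is a cube $Q^\circ\subset3Q\cap\Omega$ with $\operatorname{dist}(Q^\circ,\Sigma)\ge r(Q^\circ)\ge c\,r(Q)$. This is the corkscrew condition in case (U) and the porosity of $\Sigma$ in case (A). For a large constant $\Lambda$ put
$$V_Q:=\{x\in\Omega\cap\Lambda Q:\operatorname{dist}(x,\Sigma)\ge r(Q)/\Lambda\}.$$
When $Q$ runs through the cubes of a dyadic lattice that meet $\Sigma$, the sets $V_Q$ have bounded overlap. By (2.1) and (2.2), $\gamma\ge c\,h(Q)r(Q)^{-n}$ a.e. on $V_Q$.

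In case (U), any two interior cubes near $Q$ whose sizes and distances to $\Sigma$ are comparable to $r(Q)$ are joined in $V_Q$ by a Harnack chain of bounded length. The usual and the $A_1$-weighted Poincaré inequalities on the cubes of these chains give
$$
h(Q)|f_{Q^\circ}-f_{P^\circ}|+\frac1{r(Q)}\int_{\{x\in3Q\cap\Omega:\ \operatorname{dist}(x,\Sigma)\ge r(Q)/2\}}\gamma|f-f_{Q^\circ}|\le C\int_{V_Q}\gamma|\nabla f|.\tag{2.3}
$$
Here $P$ is any cube meeting $\Sigma$ with $r(Q)\le r(P)\le\min\{2r(Q),1\}$ and $3P\cap3Q\ne\emptyset$. We also have
$$
\gamma(3Q)|f_{Q^\circ}|\le C\int_{V_Q}\gamma|f|.\tag{2.4}
$$

**Lemma 2.1.** *$\mathrm{Lip}_0$ is dense in $W$.*

**Proof.** Functions with bounded support are dense. By (2.1), mollifiers of small radius are uniformly bounded in $L_1(\gamma)$ on functions supported in a fixed compact subset of $\Omega$. Hence such elements of $W$ are approximated by their mollifications. This settles case (A).

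In case (U), let $f$ have bounded support, and let $Q,P$ run through the dyadic cubes of side $r$ meeting $\Sigma$. Put
$$\phi_Q:=\frac{\psi_Q}{\max\{1,\sum_P\psi_P\}},\qquad \Phi:=\sum_Q\phi_Q,\qquad g:=\sum_Q\phi_Q(f-f_{Q^\circ}).$$
Then $\nabla g=\Phi\nabla f+\sum_Q(f-f_{Q^\circ})\nabla\phi_Q$. On $U_{r/2}(\Sigma)$ we have $\Phi=1$. There, in the last sum, $f(x)$ may be replaced by $f_{P^\circ}$ for any $P$ with $x\in3P$. So (2.3) and (2.4) give
$$\|g\|_W\le C\int_{\Omega\cap U_{Cr}(\Sigma)}\gamma(|f|+|\nabla f|)\to0,\qquad r\to0.$$
Finally, $f-g=\sum_Q\phi_Qf_{Q^\circ}+(1-\Phi)f$. The first term lies in $\mathrm{Lip}_0$, and the second has compact support in $\Omega$. ∎

We use the shifted dyadic lattices
$$\mathcal D^\omega:=\{2^{-k}([0,1]^{n+1}+m+(-1)^k\omega):k\in\mathbb Z_+,\ m\in\mathbb Z^{n+1}\},\qquad\omega\in\{0,\tfrac13\}^{n+1}.$$
The number $k=k(Q)$ is the *rank* of the cube. By the well-known one-third trick, two points at distance less than $2^{-k}/3$ lie in a common cube of rank $k$ of one of these lattices.

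Let $\mathcal T$ be the family of all cubes of these lattices that meet $S$. Parents and children are taken within one lattice, and $P\prec Q$ means that $P$ is a strict descendant of $Q$. The sum of $h$ over the children of $Q$ is at most $Dh(Q)$, where $D:=2^{n+2}$.

A *branch* is a sequence $\xi=(\xi_k)_{k\ge0}$ in $\mathcal T$ in which $\xi_0$ has rank $0$ and $\xi_{k+1}$ is a child of $\xi_k$. Let $\Xi$ be the set of branches, and let $[Q]$ be the set of branches through $Q$. The sets $[Q]$ form a base of compact open sets for a topology on $\Xi$.

The map $\pi:\Xi\to S$, $\{\pi\xi\}=\bigcap_k\xi_k$, is continuous, proper and finite-to-one. Moreover, $\pi[Q]=Q\cap S$.

**Definition 2.2.** For $E\subset S$ and $A\subset\Xi$ put
$$\operatorname{cap}(E):=\inf\Big\{\sum h(Q_i):E\subset\bigcup Q_i\Big\},\qquad\kappa(A):=\inf\Big\{\sum h(Q_i):A\subset\bigcup[Q_i]\Big\},$$
where $Q_i\in\mathcal T$. Let $\mathcal H(E)$ be the limit, as $k\to\infty$, of the first infimum restricted to cubes of rank at least $k$.

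Thus $\mathcal H$ is a Borel measure, namely a dyadic version of the weighted Hausdorff measure of codimension one. It has the same null sets as $\operatorname{cap}$, because a bounded set meets only finitely many cubes of each rank. A branch ending in $Q$ passes through one of boundedly many cubes of the same rank that meet $Q$. Therefore
$$
\operatorname{cap}(\pi A)\le\kappa(A),\qquad\kappa(\pi^{-1}E)\le C\operatorname{cap}(E).\tag{2.5}
$$

"Quasi-everywhere" (q.e.) means outside a null set of $\operatorname{cap}$ on $S$, or of $\kappa$ on $\Xi$. Functions equal q.e. are identified. A function is *quasicontinuous* if its restriction to the complement of a set of arbitrarily small $\operatorname{cap}$ (respectively $\kappa$) is continuous. By (2.5) and the properness of $\pi$, a function $\varphi$ on $S$ is quasicontinuous if and only if $\varphi\circ\pi$ is.

**Definition 2.3.** A compact set $K\subset S$ is *quasi-isolated* if
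$$\operatorname{cap}\big(S\cap U_\delta(K)\setminus K\big)\to0\quad\text{as }\delta\to0.$$

**Definition 2.4.** A function $\varphi$ on $S$ is the *trace* of $f\in W$, written $\varphi=\operatorname{Tr}f$, if there are $f_i\in\mathrm{Lip}_0$ with $f_i\to f$ in $W$ and $f_i\to\varphi$ q.e. on $S$.

Existence and uniqueness of the trace are proved in Theorem 4.1. Remark 5.1 shows that in the settings of [16], [17] this is the usual trace.

## 3. The dyadic case

In this section we solve the analogue of the trace problem on $\Xi$. For $Q\in\mathcal T$ put
$$\beta(Q):=\inf\Big\{\sum h(Q_i):Q_i\preceq Q,\ [Q]=\bigcup[Q_i]\Big\},\qquad s(Q):=\sum_{P\text{ child of }Q}\beta(P).$$
Then $\beta(Q)=\min\{h(Q),s(Q)\}$ and $\kappa([Q])\le\beta(Q)$.

Let $q(Q):=s(Q)/\beta(Q)$ if $\beta(Q)>0$, and $q(Q):=1$ otherwise. We have $s=q\beta$ and $1\le q\le D$. If $q(Q)>1$, then $\beta(Q)=h(Q)$. Define
$$
w(Q):=\prod_{P\succ Q}q(P),\qquad\nu([Q]):=\frac{\beta(Q)}{w(Q)}.\tag{3.1}
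$$
The identity $s=q\beta$ says that $\nu$ is additive over children. So $\nu$ extends to a Radon measure on $\Xi$, which we take to be complete. Clearly $\nu\le\kappa$.

The numbers $w(Q)$ are equal on siblings and do not decrease along branches. Put
$$w(\xi):=\lim_kw(\xi_k),\qquad\Xi_0:=\{\xi:w(\xi)<\infty\}.$$
The pair $(\nu,w)$ will play the part of the surface measure and the $A_1$-weight.

**Definition 3.1.** A cube $Q\in\mathcal T$ is *principal* if $w(Q)\le2^j<q(Q)w(Q)$ for some $j\in\mathbb Z_+$. The family of principal cubes is denoted by $\mathcal P$.

For $Q\in\mathcal P$ we have $w(Q)\nu([Q])=h(Q)>0$. Let $\sigma_Q$ be the restriction of $\nu$ to $[Q]$, normalized to have mass one. For a function $u$ on $\Xi$ write $u_Q:=\int u\,d\sigma_Q$.

A branch lies in $\Xi_0$ exactly when it contains finitely many principal cubes. Let $\widehat\xi$ be the last of them, and let $\widehat Q$ be the smallest principal cube $\succ Q$. If there is no such cube we use the symbol $*$, with the conventions $k(*)=0$ and $u_*=0$.

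For $P\in\mathcal T$, let $\mathcal P(P)$ be the family of maximal principal cubes $Q\prec P$. Put $\Xi(P):=[P]\setminus\bigcup_{Q\in\mathcal P(P)}[Q]$.

**Lemma 3.1.** *Let $P\in\mathcal T$. Then $w\le2Dw(P)$ on $\mathcal P(P)$ and on $\Xi(P)$. Moreover,*
$$
\sum_{Q\in\mathcal P(P)}h(Q)+\int_{\Xi(P)}w\,d\nu\le2Dh(P),\tag{3.2}
$$
$$
\sum_{Q\in\mathcal P,\ Q\succeq P}h(Q)\sigma_Q([P])\le3h(P).\tag{3.3}
$$

**Proof.** If $Q\in\mathcal P(P)$, the interval $[q(P)w(P),w(Q))$ contains no number $2^j$ with $j\ge0$. Hence $w(Q)\le2q(P)w(P)$. The same argument applies to $\xi\in\Xi(P)$. So the left side of (3.2) is at most $2Dw(P)\nu([P])\le2Dh(P)$.

Let $Q_1\succ\dots\succ Q_l\succeq P$ be the cubes in (3.3), with corresponding exponents $j_i$. Then $w(Q_i)\le2^{j_i}<w(Q_{i+1})$, so the $j_i$ strictly increase. Hence $\sum_i w(Q_i)\le3w(Q_l)\le3w(P)$. It remains to note that $h(Q_i)\sigma_{Q_i}([P])=w(Q_i)\nu([P])$. ∎

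Call $A\subset\Xi$ *quasi-open* if there are open sets $G$ with arbitrarily small $\kappa(G)$ for which $A\cup G$ is open.

**Lemma 3.2.**

1) *For Borel sets $A\subset\Xi_0$ and $E\subset S$,*
$$\mathcal H(\pi A)\le2\int_Aw\,d\nu,\qquad\int_{\pi^{-1}E}w\,d\nu\le C\mathcal H(E).$$

2) *If $A$ is quasi-open, then $\kappa(A)\le\int_Aw\,d\nu$. In particular, a quasicontinuous function that vanishes $\nu$-a.e. vanishes q.e.*

3) *Let $A$ be compact, let $w\le L$ on $A$, and put $A_k:=\bigcup_{\xi\in A}[\xi_k]$. Then $A_k\setminus A$ is a disjoint union of sets $[P]$ with $\sum\beta(P)\le L\nu(A_k\setminus A)$. The right side tends to $0$ as $k\to\infty$.*

**Proof.** 1) Suppose that $w\le L$ on $A$, and let $G\supset A$ be open. Take the maximal cubes $P$ among those of rank at least $k$ for which $[P]\subset G$ and $[P]\cap A\ne\emptyset$. The sets $[P]$ cover $A$, and $\sum\beta(P)\le L\nu(G)$. The definition of $\beta$ and the regularity of $\nu$ now give $\mathcal H(\pi A)\le L\nu(A)$. For general $A$, split it into the parts where $2^{j-1}<w\le2^j$.

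For the second inequality, cover $E$ by cubes $Q_i$ of rank at least $k$. As in (2.5), this gives a cover of $\pi^{-1}E$ by sets $[P]$ with $k(P)\ge k$ and $\sum h(P)\le C\sum h(Q_i)$. Since
$$\int_{[P]}w(\xi_k)\,d\nu(\xi)\le w(P)\nu([P])\le h(P),$$
we get $\int_{\pi^{-1}E}w(\xi_k)\,d\nu\le C\mathcal H(E)$. Let $k\to\infty$.

2) Choose a disjoint union $G=\bigcup[P_i]$ with $\sum h(P_i)<\varepsilon$ such that $A\cup G$ is open. For each maximal cube $Q$ with $[Q]\subset A\cup G$,
$$\beta(Q)=w(Q)\nu([Q])\le\int_{A\cap[Q]}w\,d\nu+\sum_{P_i\preceq Q}w(P_i)\nu([P_i]).$$
Summing over $Q$ gives $\kappa(A)\le\int_Aw\,d\nu+\varepsilon$. For the last assertion, note that $\{u\ne0\}$ is quasi-open when $u$ is quasicontinuous.

3) For $\xi\in A_k\setminus A$, let $P$ be the first cube of $\xi$ with $[P]\cap A=\emptyset$. Then $k(P)>k$, and a sibling of $P$ lies on a branch from $A$. Thus $w(P)\le L$ and $\beta(P)\le L\nu([P])$. Finally, the compact sets $A_k$ decrease to $A$. ∎

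For any numbers $a_Q$ and any $t>0$ we have
$$
\kappa\Big(\Big\{\sum|a_Q|\chi_{[Q]}>t\Big\}\Big)\le\frac1t\sum h(Q)|a_Q|.\tag{3.4}
$$
Indeed, for each $\tau\in(0,t)$ the set on the left is covered by those $[Q]$ for which $\sum_{P\succ Q}|a_P|\le\tau<\sum_{P\succeq Q}|a_P|$. Integrating in $\tau$ gives (3.4).

**Definition 3.2.** Let $Y$ be the space of functions equal q.e. to a series $\sum_{Q\in\mathcal T}a_Q\chi_{[Q]}$ with $\sum h(Q)|a_Q|<\infty$. The norm $\|u\|_Y$ is the infimum of these sums.

By (3.4), such a series converges absolutely q.e., and uniformly outside sets of small $\kappa$. So the elements of $Y$ are quasicontinuous. It also follows from (3.4) that a series $\sum u_i$ with $\sum\|u_i\|_Y<\infty$ converges in $Y$ and absolutely q.e., to the same sum.

**Theorem 3.1.** *A function $u$ belongs to $Y$ if and only if it is quasicontinuous and*
$$\mathcal N(u):=\int|u|\,d\nu+\sum_{Q\in\mathcal P}h(Q)\int|u-u_Q|\,d\sigma_Q<\infty.$$
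*Moreover, $\mathcal N(u)\approx\|u\|_Y$.*

**Proof.** *Step 1.* Only cubes $Q\succ P$ contribute to the sum in $\mathcal N(\chi_{[P]})$, and each contributes at most $2h(Q)\sigma_Q([P])$. By (3.3), $\mathcal N(\chi_{[P]})\le7h(P)$. Hence $\mathcal N(u)\le7\|u\|_Y$.

*Step 2.* We show that every $g\in L_1(\Xi_0,w\nu)$, extended by zero, equals $\nu$-a.e. some $v\in Y$ with $\|v\|_Y\le4\int|g|w\,d\nu$.

The covers in the definition of $\beta$ may be taken disjoint, so $\|\chi_{[P]}\|_Y\le\beta(P)$. Let $A$ be a compact subset of $\{L/2<w\le L\}$. By Lemma 3.2(3),
$$\|\chi_A\|_Y\le\|\chi_{A_k}\|_Y+\|\chi_{A_k\setminus A}\|_Y\le L\nu(A_k)+L\nu(A_k\setminus A).$$
Letting $k\to\infty$ gives $\|\chi_A\|_Y\le2\int_Aw\,d\nu$.

Finite linear combinations of indicators of disjoint compact sets of this kind are dense in $L_1(\Xi_0,w\nu)$. So $g$ is the sum of a series of such combinations whose norms add up to at most $2\int|g|w\,d\nu$. This proves the claim.

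*Step 3.* Let $u$ be quasicontinuous with $\mathcal N(u)<\infty$. Put
$$v_1:=\sum_{Q\in\mathcal P}(u_Q-u_{\widehat Q})\chi_{[Q]},\qquad g(\xi):=u(\xi)-u_{\widehat\xi}\quad(\xi\in\Xi_0).$$
For $P\in\mathcal P$, Lemma 3.1 gives
$$\sum_{\widehat Q=P}h(Q)|u_Q-u_P|+\int_{\{\widehat\xi=P\}}|g|w\,d\nu\le2Dw(P)\int_{[P]}|u-u_P|\,d\nu=2Dh(P)\int|u-u_P|\,d\sigma_P.$$
For $P=*$ the left side is at most $\int|u|\,d\nu$, because $w=1$ on the cubes and branches involved. Thus $\|v_1\|_Y+\int|g|w\,d\nu\le C\mathcal N(u)$.

On $\Xi_0$ we have $v_1+g=u$. Outside $\Xi_0$ we have $v_1=u$ $\nu$-a.e., by the martingale convergence theorem. Let $v_2\in Y$ correspond to $g$ as in Step 2. Then $u=v_1+v_2$ $\nu$-a.e., and hence q.e. by Lemma 3.2(2). ∎

## 4. The general case

For a function $\varphi$ on $S$ and $Q\in\mathcal P$, write $\varphi_Q:=\int\varphi\circ\pi\,d\sigma_Q$, and put $\varphi_*:=0$.

**Definition 4.1.** Let $Z=Z(S,\gamma)$ be the space of quasicontinuous functions on $S$ with finite norm
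$$
\|\varphi\|_Z:=\int_S|\varphi|\,d(\pi_*\nu)+\sum_{Q\in\mathcal P}h(Q)\int_{Q\cap S}|\varphi-\varphi_Q|\,d(\pi_*\sigma_Q).\tag{4.1}
$$

The cubes and measures in (4.1) depend only on $S$ and the numbers $h(Q)$, not on $\varphi$. By Theorem 3.1, $\varphi\in Z$ if and only if $\varphi\circ\pi\in Y$, and the norms are equivalent.

**Theorem 4.1.** *Every $f\in W$ has a unique trace, and $\operatorname{Tr}:W\to Z$ is a bounded linear operator.*

**Proof.** It suffices to prove that
$$
\|f\circ\pi\|_Y\le C\|f\|_W,\qquad f\in\mathrm{Lip}_0.\tag{4.2}
$$
Indeed, by Lemma 2.1 every element of $W$ is the sum of an absolutely convergent series of functions from $\mathrm{Lip}_0$. By (4.2), this series converges q.e. on $S$ to an element of $Z$. Also by (4.2), a sequence in $\mathrm{Lip}_0$ tending to $0$ in $W$ has a subsequence tending to $0$ q.e., which gives uniqueness.

*Step 1. Case (U).* Put $a_Q:=f_{Q^\circ}$ if $k(Q)=0$. Otherwise put $a_Q:=f_{Q^\circ}-f_{P^\circ}$, where $P$ is the parent of $Q$. Then $f\circ\pi=\sum a_Q\chi_{[Q]}$ by continuity. Now (4.2) follows from (2.3), (2.4) and the bounded overlap of the sets $V_Q$.

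*Step 2. Case (A).* As in [17], we use the level sets of the weight. We treat each lattice separately. Put $\underline\gamma(Q):=\operatorname{ess\,inf}_{9Q}\gamma$. This quantity does not decrease along branches, and $h(Q)\approx\underline\gamma(Q)r(Q)^n$.

Fix $k$. For $j\in\mathbb Z$, let $\mathcal W_j$ consist of the maximal cubes $Q\in\mathcal T$ of rank at most $k$ for which $\underline\gamma(Q)>2^j$ or $k(Q)=k$. Every branch contains exactly one cube of $\mathcal W_j$, and $\mathcal W_{j+1}$ refines $\mathcal W_j$.

Suppose that $Q,Q'\in\mathcal W_j$, $3Q\cap3Q'\ne\emptyset$ and $r(Q')\le r(Q)/4$. Then the parent $P$ of $Q'$ satisfies $9P\subset9Q$. So $\underline\gamma(P)\ge\underline\gamma(Q)>2^j$, contrary to maximality. Consequently the cubes $3Q$, $Q\in\mathcal W_j$, have bounded overlap.

Let $d\mu_j:=\sum_{Q\in\mathcal W_j}r(Q)^{-1}\chi_Q\,dx$, and let $B$ be a cube with $r(B)\le1$. The cubes with $r(Q)\ge r(B)$ contribute at most $r(B)^n$ to $\mu_j(B)$. The remaining cubes that meet $B$ contribute at most
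$$\sum r(Q)^n\le C\sum\mathcal H^n(\Sigma\cap3Q)\le C\mathcal H^n(\Sigma\cap5B)\le Cr(B)^n.$$

The Meyers–Ziemer inequality [11] states that $\int|g|\,d\mu\le C\int|\nabla g|\,dx$ for $g\in\mathrm{Lip}_0$, provided that $\mu(B)\le r(B)^n$ for all cubes $B$. Apply it to the restriction of $\mu_{j+1}$ to $Q\in\mathcal W_j$, and to an extension of $f-f_Q$ from $Q$ obtained by reflection and cut-off. Together with the Poincaré inequality, this gives
$$\sum_{P\in\mathcal W_{j+1},\ P\prec Q}r(P)^n|f_P-f_Q|\le C\int_Q|\nabla f|.$$
If this sum is not empty, then $k(Q)<k$, and so $\gamma>2^j$ a.e. on $Q$. The parent of each $P$ in the sum has $\underline\gamma\le2^{j+1}$, whence $h(P)\le C2^jr(P)^n$.

Telescoping in $j$, we obtain
$$\Big\|\sum_{k(Q)=k}f_Q\chi_{[Q]}\Big\|_Y\le\sum_{k(Q)=0}h(Q)|f_Q|+C\sum_j2^j\int_{\{\gamma>2^j\}}|\nabla f|\le C\|f\|_W.$$

The difference between $f\circ\pi$ and the function on the left is $\sum_{k(Q)>k}(f_Q-f_{\text{parent of }Q})\chi_{[Q]}$. Its norm is at most $C\|\nabla f\|_\infty\sum\gamma(3Q)$, where the sum is over cubes of rank greater than $k$ whose parents meet $\operatorname{supp}f$. Since $\gamma(3Q)\le C\gamma(V_Q)$ and the sets $V_Q$ have bounded overlap, this is the tail of a convergent series. Letting $k\to\infty$ proves (4.2). ∎

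In particular, the trace of an absolutely convergent series in $W$ is the q.e. sum of the traces.

The extension will have a linear part and a remainder. The remainder lives on the Borel set
$$R:=\bigcup_mR_m,\qquad R_m:=\{x\in S:x\text{ lies in no principal cube of rank}\ge m\}.$$
Equivalently, $x\in R$ if and only if $\pi^{-1}(x)\subset\Xi_0$.

**Lemma 4.1.**

1) *For Borel sets $E\subset R$ we have $\mathcal H(E)\approx\int_{\pi^{-1}E}w\,d\nu$. If $E\subset R_m$, then*
$$\mathcal H(E)\le C(m)\nu(\pi^{-1}E)\le C(m)\operatorname{cap}(E).$$

2) *Every compact set $K\subset R_m$ is quasi-isolated, and $\mathcal H(K)<\infty$.*

3) *If $K\subset S$ is a quasi-isolated compact set with $\mathcal H(K)<\infty$, then $\mathcal H(K\setminus R)=0$.*

**Proof.** On $\pi^{-1}R_m$ we have $w(\xi)\le2w(\xi_m)\le2D^m$. So 1) follows from Lemma 3.2(1) and (2.5).

In 2), put $A:=\pi^{-1}K$. For each $k$, properness gives $\pi^{-1}(U_\delta(K))\subset A_k$ for small $\delta$. Hence $\operatorname{cap}(S\cap U_\delta(K)\setminus K)\le\kappa(A_k\setminus A)$, and Lemma 3.2(3) applies. The finiteness of $\mathcal H(K)$ follows from 1).

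In 3), the set $A:=\pi^{-1}K$ is quasi-open, and $\int_Aw\,d\nu<\infty$ by Lemma 3.2(1). The set $\{w>L\}$ is open. So Lemma 3.2(2) gives
$$\kappa(A\setminus\Xi_0)\le\int_{A\cap\{w>L\}}w\,d\nu\to0,\qquad L\to\infty.$$
Finally, $K\setminus R=\pi(A\setminus\Xi_0)$. ∎

**Theorem 4.2.** *There are bounded linear operators $J:Z\to\ell_1$ and $\mathcal B:\ell_1\to W$ such that $T:=\mathcal BJ$ has the following properties for every $\varphi\in Z$:*
$$\operatorname{Tr}T\varphi=\varphi\ \text{ q.e. on }S\setminus R,\qquad\int_R|\varphi-\operatorname{Tr}T\varphi|\,d\mathcal H\le C\|\varphi\|_Z.$$

**Proof.** We go through the principal cubes from large to small. Near each cube $Q$ we overwrite the function constructed so far by the constant $\varphi_Q$.

*Step 1. The construction.* Split the principal cubes of each rank into $M=M(n)$ families, possibly empty, in each of which the cubes $3Q$ are disjoint. List all these families as $\mathcal F_1,\mathcal F_2,\dots$ in order of nondecreasing rank. Put $\Psi_i:=\sum_{Q\in\mathcal F_i}\psi_Q$ and
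$$\rho^i_*:=\prod_{l=1}^i(1-\Psi_l),\qquad\rho^i_P:=\psi_P\prod_{l=j+1}^i(1-\Psi_l)\quad(P\in\mathcal F_j,\ j\le i).$$
By induction on $i$, the functions $\rho^i_P$, including $P=*$, form a locally finite partition of unity, and
$$\sum_P|\nabla\rho^i_P|\le2\sum_{l\le i}|\nabla\Psi_l|\le C2^k,$$
where $k$ is the rank of $\mathcal F_i$. Since $\psi_Q=1$ on $2Q$, we also have the implication
$$
Q\in\mathcal F_j,\ \ x\in2Q,\ \ i\ge j,\ \ \rho^i_P(x)\ne0\quad\Longrightarrow\quad P\ne*,\ \ k(P)\ge k(Q),\ \ x\in3P.\tag{4.3}
$$

Put $F_i:=\sum_P\varphi_P\rho^i_P$, so that $F_0=0$. For $Q\in\mathcal F_i$ put $\theta_{Q,P}:=\psi_Q\rho^{i-1}_P\in\mathrm{Lip}_0$. Then
$$
F_i-F_{i-1}=\sum_{Q\in\mathcal F_i}\sum_P(\varphi_Q-\varphi_P)\theta_{Q,P},\qquad\sum_P\|\theta_{Q,P}\|_W\le Ch(Q).\tag{4.4}
$$
We index $\ell_1$ by the pairs $(Q,P)$ with $\|\theta_{Q,P}\|_W\ne0$, and define
$$(J\varphi)_{Q,P}:=(\varphi_Q-\varphi_P)\|\theta_{Q,P}\|_W,\qquad\mathcal Ba:=\sum a_{Q,P}\frac{\theta_{Q,P}}{\|\theta_{Q,P}\|_W}.$$
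Both maps are linear, and $\mathcal B$ is bounded.

*Step 2. A pointwise inequality.* We need an inequality of the type introduced by Hajłasz [6]. Choose numbers $a_P$ with $\sum h(P)|a_P|\le C\|\varphi\|_Z$ and a set $E$ with $\operatorname{cap}(E)=0$ such that $\varphi\circ\pi=\sum a_P\chi_{[P]}$, with absolute convergence, outside $\pi^{-1}E$. Put
$$g(Q):=\sum_{P\cap Q\ne\emptyset,\ r(Q)\le r(P)\le8r(Q)}|a_P|,\qquad G_k(\xi):=\sum_{j\ge k}g(\xi_j).$$
Then $\sum h(Q)g(Q)\le C\|\varphi\|_Z$. Moreover, $G_k(\xi)$ dominates the sum of $|a_P|$ over all $P\ni\pi\xi$ of rank at least $k-3$, in all lattices.

For $\xi,\eta\notin\pi^{-1}E$ it follows that $|\varphi(\pi\xi)|\le G_0(\xi)$ and
$$
|\varphi(\pi\xi)-\varphi(\pi\eta)|\le G_k(\xi)+G_k(\eta)\qquad\text{if }|\pi\xi-\pi\eta|\le4\cdot2^{-k}.\tag{4.5}
$$
For $k\le3$, estimate the two values separately. For $k\ge4$, the two points lie in a common cube of rank $k-4$. Evaluate $\varphi$ along two branches through that cube; the terms of rank at most $k-4$ cancel.

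For $Q\in\mathcal P$ put
$$d(Q):=\int G_{k(Q)}\,d\sigma_Q=\sum_{P\preceq Q}g(P)\sigma_Q([P]).$$
By (3.3), $\sum_{Q\in\mathcal P} h(Q)d(Q)\le3\sum_P h(P)g(P)$. For $Q\in\mathcal T$ put
$$\widetilde g(Q):=g(Q)+\sum_{P\in\mathcal P,\ k(P)=k(Q),\ 3P\cap3Q\ne\emptyset}d(P),\qquad\widetilde G_k(\xi):=\sum_{j\ge k}\widetilde g(\xi_j).$$
Then
$$
\sum_{Q\in\mathcal T}h(Q)\widetilde g(Q)\le C\|\varphi\|_Z.\tag{4.6}
$$

Let $\xi\notin\pi^{-1}E$, and let $P\in\mathcal P$ have rank $j$ and satisfy $3P\cap3\xi_j\ne\emptyset$. Integrating (4.5) with respect to $d\sigma_P(\eta)$ gives
$$
|\varphi(\pi\xi)-\varphi_P|\le G_j(\xi)+d(P)\le\widetilde G_j(\xi).\tag{4.7}
$$

*Step 3. Boundedness of $J$.* Let $Q\in\mathcal P$ have rank $k$, and let $Q_l\succeq Q$ be the cube of rank $l\le k$. Suppose that $\theta_{Q,P}\not\equiv0$. If $\widehat Q\ne*$, then $3Q\subset2\widehat Q$. So (4.3) leaves two possibilities.

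The first is that $P$ is a cube of rank $j$, where $k(\widehat Q)\le j\le k$ and $3P\cap3Q_j\ne\emptyset$. Integrating the first inequality of (4.7) with respect to $\sigma_Q$ gives
$$|\varphi_Q-\varphi_P|\le d(Q)+\sum_{l=j}^{k-1}g(Q_l)+d(P)\le2\sum_{l=k(\widehat Q)}^k\widetilde g(Q_l).$$
The second is that $P=\widehat Q=*$. Then the same final bound follows from $|\varphi\circ\pi|\le G_0$.

For $k(\widehat Q)\le l<k$ we have $Q\in\mathcal P(Q_l)$. We use (4.4), change the order of summation, and apply (3.2) and (4.6):
$$\|J\varphi\|_{\ell_1}\le C\sum_{P\in\mathcal T}\widetilde g(P)\Big(h(P)+\sum_{Q\in\mathcal P(P)}h(Q)\Big)\le C\|\varphi\|_Z.$$
So $J$ is bounded, and $\operatorname{Tr}T\varphi=\lim_iF_i$ q.e. on $S$.

*Step 4. The remainder.* Let $x=\pi\xi\notin E$, and suppose that $x$ lies in a principal cube of rank $k$. By (4.3), for large $i$ the value $F_i(x)$ is a convex combination of numbers $\varphi_P$ with $k(P)\ge k$ and $x\in3P$. By (4.7),
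$$
\limsup_i|\varphi(x)-F_i(x)|\le\widetilde G_k(\xi).\tag{4.8}
$$
For $k=0$ this holds at every $x\notin E$, since $|\varphi(x)-\varphi_*|\le G_0(\xi)$.

By (4.6) and (3.4), $\widetilde G_0<\infty$ q.e. If $x\notin R$, then $k$ in (4.8) can be taken arbitrarily large. Hence $\operatorname{Tr}T\varphi=\varphi$ q.e. outside $R$.

If $x\in R$, take $k=k(\widehat\xi)$. For $j\ge k$ we have $\xi\in\Xi(\xi_j)$. Therefore Lemma 4.1(1), (3.2) and (4.6) give
$$\int_R|\varphi-\operatorname{Tr}T\varphi|\,d\mathcal H\le C\sum_{P\in\mathcal T}\widetilde g(P)\int_{\Xi(P)}w\,d\nu\le C\|\varphi\|_Z.$$
The theorem is proved. ∎

**Theorem 4.3.** *Every $g\in L_1(R,\mathcal H)$, extended by zero to $S$, is the trace of some $f\in W$ with $\|f\|_W\le C\int_R|g|\,d\mathcal H$.*

**Proof.** *Step 1.* Let $K\subset R_m$ be compact and let $\varepsilon>0$. By Lemma 4.1(2), there are $\delta>0$ and cubes $P_j\in\mathcal T$ covering $S\cap U_\delta(K)\setminus K$ with $\sum h(P_j)<\varepsilon$.

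Cover $K$ by cubes $Q_i\in\mathcal T$ that meet $K$, with $r(Q_i)<\delta/2$ and $\sum h(Q_i)\le\mathcal H(K)+\varepsilon$. Finitely many of the cubes $2Q_i$ cover $K$. Let $\eta$ be the maximum of the corresponding functions $\psi_{Q_i}$. Then $\eta=1$ on $K$, and $\eta=0$ outside $U_\delta(K)$.

The functions $\big(\eta-\sum_{j\le l}\psi_{P_j}\big)_+$ belong to $\mathrm{Lip}_0$. The map $u\mapsto u_+$ is continuous in $W$. So as $l\to\infty$ these functions converge in $W$ to some $f$ with
$$\|f\|_W\le C(\mathcal H(K)+\varepsilon).$$
Their pointwise limit on $S$ is $\operatorname{Tr}f$. It takes values in $[0,1]$, vanishes on $S\setminus K$, and equals $1$ on $K\setminus\bigcup3P_j$. By Lemma 4.1(1),
$$\int_R|\chi_K-\operatorname{Tr}f|\,d\mathcal H\le C(m)\sum_j\operatorname{cap}(S\cap3P_j)\le C(m)\varepsilon.$$

*Step 2.* Finite linear combinations of indicators of disjoint compact subsets of the sets $R_m$ are dense in $L_1(R,\mathcal H)$. So Step 1 provides $f_1\in W$ whose trace vanishes q.e. outside $R$ and for which
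$$\|f_1\|_W\le C\|g\|_{L_1},\qquad\|g-\operatorname{Tr}f_1\|_{L_1}\le\tfrac12\|g\|_{L_1}.$$
Repeat the construction with $g-\operatorname{Tr}f_1$, and so on. The series $f:=\sum f_i$ converges absolutely in $W$. Its trace vanishes q.e. outside $R$ and equals $g$ $\mathcal H$-a.e., hence q.e., on $R$. ∎

Theorems 4.1–4.3 together give the description of the trace space.

**Corollary 4.1.** *Let $(\Omega,\Sigma,\gamma)$ be admissible, and let $S\subset\Sigma$ be closed. A function $\varphi$ on $S$ is the trace of an element of $W^1_1(\Omega,\gamma)$ if and only if $\varphi\in Z(S,\gamma)$. Moreover,*
$$\|\varphi\|_Z\approx\inf\{\|f\|_W:\operatorname{Tr}f=\varphi\},$$
*with constants independent of $S$. The space $Z$ is complete, and $\operatorname{Tr}$ has a bounded continuous, in general nonlinear, right inverse.*

**Proof.** To extend $\varphi\in Z$, add to $T\varphi$ the extension of $\varphi-\operatorname{Tr}T\varphi$ given by Theorem 4.3. Thus $Z$ is isomorphic to a quotient of $W$. By the Bartle–Graves theorem [1], a bounded linear surjection between Banach spaces has a bounded continuous right inverse. ∎

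## 5. Linear extension operators

A *linear extension operator* is a bounded linear map $\operatorname{Ext}:Z\to W$ with $\operatorname{Tr}\circ\operatorname{Ext}=\operatorname{Id}$. The next lemma gives the obstruction to its existence. It is in the spirit of the proofs of Peetre's theorem in [7], [15].

**Lemma 5.1.** *If $f_i\to0$ weakly in $W$, then $\|\operatorname{Tr}f_i\|_Z\to0$.*

**Proof.** The functions $\gamma f_i$ and the components of $\gamma\nabla f_i$ tend weakly to $0$ in $L_1(\Omega)$. We use two facts about a weakly null sequence $(g_i)$ in $L_1$ [3, IV.8]. First, $\sup_i\int_{E_m}|g_i|\to0$ whenever the sets $E_m$ decrease to a null set. Second, if $g_i\to0$ locally in measure, then $\|g_i\|_{L_1}\to0$.

The weight is locally bounded below in $\Omega$, so $f_i\to0$ in $L_1^{\rm loc}(\Omega)$ by Rellich's theorem. Hence $\int_\Omega\gamma|f_i|\to0$.

Put $\zeta_\delta:=(1-\operatorname{dist}(\cdot,\Sigma)/\delta)_+$. Then $\operatorname{Tr}(\zeta_\delta f_i)=\operatorname{Tr}f_i$, and Theorem 4.1 gives
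$$\limsup_i\|\operatorname{Tr}f_i\|_Z\le C\limsup_i\|\zeta_\delta f_i\|_W\le C\sup_i\int_{\Omega\cap U_\delta(\Sigma)}\gamma|\nabla f_i|.$$
The right side tends to $0$ with $\delta$, because $|\Omega\cap\Sigma|=0$. ∎

We use two theorems of Pełczyński [14]. An infinite-dimensional complemented subspace of $\ell_1$ is isomorphic to $\ell_1$. By his decomposition method, a complemented subspace of $L_1(0,1)$ that contains a complemented copy of $L_1(0,1)$ is isomorphic to $L_1(0,1)$.

**Theorem 5.1.** *Let $(\Omega,\Sigma,\gamma)$ be admissible, and let $S\subset\Sigma$ be closed. The following conditions are equivalent.*

1) *There exists a linear extension operator.*

2) *The trace space $Z(S,\gamma)$ is finite-dimensional or isomorphic to $\ell_1$.*

3) *There is no quasi-isolated compact set $K\subset S$ such that $0<\mathcal H(K)<\infty$ and $\mathcal H(\{x\})=0$ for all $x\in K$.*

*If these conditions fail, then $Z(S,\gamma)$ is isomorphic to $L_1(0,1)$.*

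**Proof.** *Step 1.* By Theorems 4.1–4.3, the linear maps
$$\varphi\mapsto\big(J\varphi,\ (\varphi-\operatorname{Tr}T\varphi)|_R\big),\qquad(a,g)\mapsto\operatorname{Tr}\mathcal Ba+g$$
are bounded between $Z$ and $\ell_1\oplus L_1(R,\mathcal H)$. Their composition is the identity of $Z$. So $Z$ is isomorphic to a complemented subspace of this direct sum. By Lemma 4.1(1), $\mathcal H$ is $\sigma$-finite on $R$.

*Step 2.* Assume 3). By Lemma 4.1(2) and inner regularity, $\mathcal H|_R$ is concentrated on its countably many point masses. Hence $L_1(R,\mathcal H)$ is an $\ell_1$-space, and 2) follows.

Condition 2) implies 1). Indeed, take a basis of $Z$ that is finite or equivalent to the unit vector basis of $\ell_1$. Choose uniformly bounded extensions of its elements, and extend by linearity and continuity.

*Step 3.* Suppose that 3) fails, and let $K$ be a set violating it. By Lemma 4.1(3), we may replace $K$ by a compact subset of positive measure lying in some $R_m$. By Lemma 4.1(1),
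$$\int_K|\varphi|\,d\mathcal H\le C(m)\int_S|\varphi|\,d(\pi_*\nu)\le C(m)\|\varphi\|_Z.$$
Together with Theorems 4.1 and 4.3, this shows that $\varphi\mapsto\chi_K\varphi$ is a bounded projection in $Z$. Its range is isomorphic to $L_1(K,\mathcal H)$, and hence to $L_1(0,1)$.

The direct sum in Step 1 is a separable $L_1$-space, so it embeds in $L_1(0,1)$ as a complemented subspace. Therefore $Z$ is isomorphic to $L_1(0,1)$.

In particular, the Rademacher functions give a weakly null sequence $(\varphi_i)$ in $Z$ with $\inf_i\|\varphi_i\|_Z>0$. If a linear extension operator existed, then $\operatorname{Ext}\varphi_i$ would be weakly null in $W$. Lemma 5.1 would then give $\|\varphi_i\|_Z\to0$. So 1) fails. ∎

We now return to the setting of [17]. Until the end of the proof of Theorem 5.2, we are in case (A) with $S=\Sigma$. Recall that $h(Q)\approx\underline\gamma(Q)r(Q)^n$, where $\underline\gamma(Q)=\operatorname{ess\,inf}_{9Q}\gamma$. Since $\gamma$ is locally bounded below, $\operatorname{cap}(E)=0$ implies $\mathcal H^n(E)=0$.

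**Lemma 5.2.** *A quasicontinuous function $\varphi$ that vanishes $\mathcal H^n$-a.e. on $S$ vanishes q.e.*

**Proof.** Choose $Q_i\in\mathcal T$ with $\sum h(Q_i)<\varepsilon$ such that $\varphi$ is continuous on $S\setminus\bigcup Q_i$. Let $x\in S\setminus\bigcup3Q_i$ and $\varphi(x)\ne0$. There is a cube $B_x$ centred at $x$, with $r(B_x)\le1/10$, such that $\varphi\ne0$ on $B_x\cap S\setminus\bigcup Q_i$. So the cubes $Q_i$ cover $\mathcal H^n$-almost all of $B_x\cap S$.

Since $x\notin3Q_i$, every $Q_i$ meeting $B_x$ lies in $2B_x$. By the regularity of $S$,
$$h(B_x)\le C\underline\gamma(B_x)\sum_{Q_i\subset2B_x}r(Q_i)^n\le C\sum_{Q_i\subset2B_x}h(Q_i).$$
By the Vitali covering lemma, we can select disjoint cubes $2B_x$ such that the cubes $10B_x$ cover all the points $x$ considered. It follows that $\operatorname{cap}(\{\varphi\ne0\})\le C\varepsilon$. ∎

**Remark 5.1.** The usual trace is continuous from $W$ to $L_1^{\rm loc}(S,\mathcal H^n)$, and it is the restriction on $\mathrm{Lip}_0$. So it agrees $\mathcal H^n$-a.e. with $\operatorname{Tr}$. By Lemma 5.2, passing to $\mathcal H^n$-classes is injective on $Z$. Hence $Z$ is the trace space of [17].

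For the half-space and $\gamma\in A_1^{\rm loc}(\mathbb R^{n+1})$, the numbers $h(Q)$ in cases (U) and (A) are comparable. Therefore $Z$ is also the trace space of [16], and the next theorem applies to $W^1_1(\mathbb R^{n+1}_+,\gamma)$ as well.

**Theorem 5.2.** *Let $\gamma\in A_1^{\rm loc}(\mathbb R^{n+1})$, and let $S\subset\mathbb R^{n+1}$ be a closed Ahlfors–David $n$-regular set. A bounded linear extension operator from the trace space on $S$ to $W^1_1(\mathbb R^{n+1},\gamma)$ exists if and only if*
$$
\gamma^*(x)=+\infty\qquad\text{for }\mathcal H^n\text{-almost all }x\in S,\tag{5.1}
$$
*where $\gamma^*$ is given by (1.1).*

**Proof.** We show that (5.1) is equivalent to condition 3) of Theorem 5.1. Note that $\gamma^*$ is lower semicontinuous.

*Step 1.* Suppose that (5.1) fails. Then there are $L<\infty$ and a compact set $K\subset S\cap\{\gamma^*\le L\}$ with $\mathcal H^n(K)>0$. If $Q\in\mathcal T$ and $\operatorname{dist}(Q,K)\le3r(Q)$, then $\underline\gamma(Q)\le L$, and so
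$$
h(Q)\le CLr(Q)^n.\tag{5.2}
$$
Hence $\mathcal H\le CL\mathcal H^n$ on $K$. Thus $0<\mathcal H(K)<\infty$, and $\mathcal H$ has no point masses on $K$.

For $\delta<1$, cover $S\cap U_\delta(K)\setminus K$ by the maximal cubes $Q\in\mathcal D^0$ with $3Q\cap K=\emptyset$, keeping only those that meet this set. They satisfy $r(Q)<\operatorname{dist}(Q,K)\le3r(Q)$. So the cubes $2Q$ have bounded overlap and lie in $U_{3\delta}(K)\setminus K$. By (5.2),
$$\operatorname{cap}(S\cap U_\delta(K)\setminus K)\le CL\sum\mathcal H^n(S\cap2Q)\le CL\,\mathcal H^n(S\cap U_{3\delta}(K)\setminus K)\to0.$$
So $K$ is quasi-isolated, and 3) fails.

*Step 2.* Assume (5.1), and let $K$ be a quasi-isolated compact set with $\mathcal H(K)<\infty$. Let $K'$ be a compact subset of $K\cap\{\gamma^*>L\}$. All sufficiently small cubes meeting $K'$ have $\underline\gamma(Q)>L$. Hence $cL\mathcal H^n(K')\le\mathcal H(K)$.

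By (5.1) and inner regularity, $cL\mathcal H^n(K)\le\mathcal H(K)$ for every $L$. So $\mathcal H^n(K)=0$. The function $\chi_K$ is quasicontinuous, because $K$ is quasi-isolated. Lemma 5.2 now gives $\mathcal H(K)=0$, so 3) holds. ∎

**Remark 5.2.** Let $F\subset\mathbb R^n\times\{0\}$ be closed and nonempty, and put
$$\gamma(x,t):=\big(\operatorname{dist}((x,t),F)/|t|\big)^{1/2}.$$
This is an $A_1$-weight. On a cube with $\operatorname{dist}(Q,F)\ge r(Q)$ it is comparable to a multiple of $|t|^{-1/2}$. On any other cube it is at least $1$ and has bounded mean.

On the hyperplane, $\gamma^*=1$ on $F$ and $\gamma^*=+\infty$ elsewhere. The sufficient condition of [17] therefore fails for every such $F$. By Theorem 5.2, a linear extension operator exists exactly when $\mathcal H^n(F)=0$.

**Remark 5.3.** Let $\gamma\equiv1$ and $S=\mathbb R^n$. Then $\mathcal H\approx\mathcal H^n$, and every compact subset of $S$ is quasi-isolated. By Lemma 4.1(3), $R=S$ up to a null set. So Theorem 4.3 reduces to Gagliardo's extension theorem, and Theorem 5.2 reduces to Peetre's theorem.
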